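\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathcal{F}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\DeclareMathOperator\Var{Var}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A sharp criterion for the persistence of integrated random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(S_n)$ be a nondegenerate random walk with mean zero, and let $p_n$ be the probability that $S_1+\dots+S_k>0$ for all $k\leq n$. This paper shows that $p_n$ has the order $(\sE|S_n|/n)^{1/2}$ if and only if
\begin{equation*}
\sum_{n\geq 1}\sP(S_1>\sE|S_n|)<\infty.
\end{equation*}
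If the series converges and the walk is attracted to a stable law of index $\alpha\in(1,2]$, then the ratio of the two quantities has a finite positive limit. In particular, $p_n\sim Cn^{-1/4}$ for every centered walk of finite variance. This removes the additional moment required by D.~Denisov and V.~Wachtel [{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51} (2015), 167--193], and extends results of A.~Dembo, J.~Ding and F.~Gao and of V.~Vysotsky to their exact range of validity. The proofs are based on time reversal and convexity.
\end{abstract}

\section{Introduction and main results}

A series of papers, beginning with that of Sinai \cite{Sinai}, has studied the probability that the area under a centered random walk stays positive for $n$ steps. Sinai showed that for simple random walk this {\em persistence probability} has order $n^{-1/4}$. The same question for general steps arises in polymer models \cite{CD}, and was taken up in \cite{AD,DDG,DW,V1,V2}; see \cite{AS} for a survey. Dembo, Ding and Gao \cite{DDG} found an upper bound valid for every centered walk, and proved that the order is $n^{-1/4}$ whenever the variance is finite. Denisov and Wachtel \cite{DW} obtained the exact asymptotics $Cn^{-1/4}$, assuming a finite moment of order $2+\delta$. For walks of infinite variance, Vysotsky \cite{V2} obtained exact asymptotics when the upward steps have one of two special forms.

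These results leave two problems which, to our knowledge, have remained open. For which walks does the upper bound of \cite{DDG} give the true order? And what is really needed for exact asymptotics; in particular, is finite variance enough? The present paper solves both. Its method resembles Allaart's treatment \cite{Allaart} of an optimal prediction problem, in which time reversal turns the distance of a walk from its maximum into the maximum of another walk, and convexity of the reward then gives the key inequality. We apply time reversal and convexity to the largest running {\em average} of the walk. The resulting inequality controls the persistence probability from all starting points at once.

To state the results, let $X,X_1,X_2,\dots$ be independent, identically distributed random variables with
\begin{equation}
\sE X=0,\qquad 0<\sE|X|<\infty.
\label{eq:standing}
\end{equation}
This is assumed throughout. Put $S_0=A_0=0$, and for $n\geq 1$ let $S_n:=X_1+\dots+X_n$ and $A_n:=S_1+\dots+S_n$. Define
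\begin{equation*}
p_n:=\sP(A_1>0,\dots,A_n>0),\qquad \bar p_n:=\sP(A_1\geq 0,\dots,A_n\geq 0),
\end{equation*}
with $p_0=\bar p_0=1$, and
\begin{equation*}
b_n:=\sE|S_n|,\qquad r_n:=(b_n/n)^{1/2}.
\end{equation*}
We write $a_n\asymp a_n'$ if $a_n/a_n'$ is bounded away from $0$ and $\infty$.

In this notation, and after a change of sign, the upper bound of \cite{DDG} is $p_n=O(r_n)$. A matching lower bound is proved there when $X$ is bounded above or has finite variance. The first theorem shows that the matter is decided by the condition
\begin{equation}
\sum_{n=1}^\infty\sP(X>b_n)<\infty.
\label{eq:criterion}
\end{equation}
No regularity of the tails of $X$ is assumed.

\begin{theorem} \label{thm:order}
Let $X$ satisfy \eqref{eq:standing}.

(i) If \eqref{eq:criterion} holds, then $p_n\asymp\bar p_n\asymp r_n$.

(ii) If \eqref{eq:criterion} fails, then $p_n\leq\bar p_n=o(r_n)$.
\end{theorem}

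Since $b_n$ grows at least like $\sqrt n$, condition \eqref{eq:criterion} holds whenever $\sE(X^+)^2<\infty$, however heavy the left tail of $X$ may be. When the two tails agree, the condition takes a familiar form.

\begin{corollary} \label{cor:symmetric}
If $X$ is symmetric, then $p_n\asymp r_n$ if and only if $\sE X^2<\infty$.
\end{corollary}

For walks with a scaling limit, the same condition suffices for exact asymptotics.

\begin{theorem} \label{thm:exact}
Suppose that $X$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$, and that \eqref{eq:criterion} holds. Then for all $x,y\geq 0$ there is a constant $C(x,y)\in(0,\infty)$ such that
\begin{equation*}
\sP(x+ky+A_k>0\ \mbox{for}\ 1\leq k\leq n)\sim C(x,y)\,r_n \qquad (n\to\infty).
\end{equation*}
The same is true, possibly with another constant, if ``$>$'' is replaced by ``$\geq$''.
\end{theorem}

In the {\em normal} domain of attraction, $b_n$ is asymptotic to a multiple of $n^{1/\alpha}$, so that \eqref{eq:criterion} is equivalent to $\sE(X^+)^\alpha<\infty$. The two theorems then give the following.

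\begin{corollary} \label{cor:normal}
(i) If $\sE X^2<\infty$, then $p_n\sim Cn^{-1/4}$ for some $C\in(0,\infty)$.

(ii) Let $X$ be in the normal domain of attraction of a stable law of index $\alpha\in(1,2)$. Then $n^{1/2-1/(2\alpha)}p_n$ has a finite limit, which is positive if and only if $\sE(X^+)^\alpha<\infty$.
\end{corollary}

Part (i) was proved in \cite{DW} under the assumption $\sE|X|^{2+\delta}<\infty$. A positive limit in (ii) was obtained in \cite{V2} when $X$ is exponentially distributed on $(0,\infty)$, or is integer-valued and at most $1$. The scaling limit alone does not determine the order of $p_n$, as the next example shows.

\begin{example}
{\rm
Let $1<\alpha<2$ and $\beta>0$, and let $X$ be centered with $\sP(X<-t)\sim t^{-\alpha}$ and $\sP(X>t)\sim t^{-\alpha}(\log t)^{-\beta}$. For every $\beta$, the sums $S_n/n^{1/\alpha}$ converge in law to the same spectrally negative stable distribution. Yet $p_n\sim Cn^{1/(2\alpha)-1/2}$ if $\beta>1$, whereas $p_n$ is of smaller order if $\beta\leq 1$.
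}
\end{example}

We do not determine the order of $p_n$ when \eqref{eq:criterion} fails. For integrated stable processes with jumps of both signs, the persistence exponent was found by Profeta and Simon \cite{PS}.

\bigskip
Section \ref{sec:order} contains the proofs of Theorem \ref{thm:order} and Corollary \ref{cor:symmetric}, and Section \ref{sec:exact} that of Theorem \ref{thm:exact}. The device of cutting the integrated walk at an extremum and reversing the first piece is due to Dembo, Ding and Gao; Lemma \ref{lem:key}(i) below is a form of their computation. The new ingredients are the block inequality of Lemma \ref{lem:key}(ii), its combination with convexity in Corollary \ref{cor:bounds}, and the ratio limit theorem of Lemma \ref{lem:ratio}. The last of these takes the place of the harmonic function constructed in \cite{DW}.

\section{The order of the persistence probability} \label{sec:order}

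The letters $c$ and $C$ denote finite positive constants that depend on the law of $X$ and may change from line to line. Subscripts indicate dependence on further parameters. Let $\FF_n:=\sigma(X_1,\dots,X_n)$, and define
\begin{equation*}
M_n:=\max_{0\leq k\leq n}|S_k|,\qquad Y_n:=\max_{0\leq k\leq n}\Big(-\frac{A_k}{k+1}\Big),\qquad F_n(y):=\sP(Y_n\leq y).
\end{equation*}
Then $0\leq Y_n\leq M_n$, the sequence $Y_n$ is nondecreasing, and $F_n(0)=\bar p_n$.

We first collect some standard facts. There is an absolute constant $c_0\in(0,1]$ such that for $1\leq m\leq n$,
\begin{equation}
b_m\leq b_n,\qquad c_0(n/m)^{1/2}\,b_m\leq b_n\leq (n/m)\,b_m.
\label{eq:growth}
\end{equation}
The first and last inequalities follow from Jensen's inequality, because $S_n$ is a martingale and $S_n/n$ is a reverse martingale. For the middle one, let $\xi_1,\dots,\xi_L$ be independent copies of $S_m$. By symmetrization and Khintchine's inequality,
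\begin{equation}
b_{Lm}\geq c\,\sE(\xi_1^2+\dots+\xi_L^2)^{1/2}\geq c\,L^{1/2}b_m,
\label{eq:khintchine}
\end{equation}
and we take $L=\lfloor n/m\rfloor$. In particular, $(m/n)^{1/2}r_m\leq r_n\leq r_m$. Next,
\begin{equation}
b_n/4\leq\sE Y_n\leq\sE M_n\leq 4b_n.
\label{eq:mean-Y}
\end{equation}
The last inequality follows from symmetrization and L\'evy's inequality. For the first, note that $\sE Y_n\geq\sE A_n^-/(n+1)=\sE|A_n|/(2n+2)$, and that $\sE[A_n|S_n]=(n+1)S_n/2$.

Given $\theta>0$, \eqref{eq:growth} provides an integer $L$ with $b_{Lm}\geq\theta b_m$ for all $m$. Hence the convergence of $\sum_n\sP(X>\theta b_n)$ does not depend on $\theta$. Setting
\begin{equation*}
\mu(x):=\min\{m\geq 1: b_m\geq 2x\},
\end{equation*}
we see that \eqref{eq:criterion} is equivalent to $\sE\mu(X)<\infty$.

Now let $(Y_n')$ be an independent copy of $(Y_n)$, and define
\begin{equation*}
H_n(x):=\sum_{i=0}^n\sE(x-Y_i-Y_{n-i}')^+,\qquad x\in\RR.
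\end{equation*}
The function $H_n$ is nondecreasing and convex, and it vanishes on $(-\infty,0]$. Both theorems rest on the following lemma.

\begin{lemma} \label{lem:key}
Let $n\geq 0$ and $m\geq 1$.

(i) $\sE H_n(X)=2\sE Y_{n+1}$.

(ii) $\sE H_n(S_m)\leq 2m\sE Y_{n+m}$.
\end{lemma}

\begin{proof}
Put $N:=n+m+1$, and consider the extreme slopes
\begin{equation*}
L_k:=\max_{0\leq j<k}\frac{A_k-A_j}{k-j}\quad(1\leq k\leq N),\qquad
R_k:=\min_{k<j\leq N}\frac{A_j-A_k}{j-k}\quad(0\leq k<N).
\end{equation*}
Let $\hat A$ be the integrated walk formed from the reversed steps $X_k,X_{k-1},\dots,X_2$, and $\tilde A$ the one formed from $X_{k+2},\dots,X_N$. Then
\begin{equation*}
A_k-A_{k-l-1}=(l+1)S_k-\hat A_l,\qquad A_{k+l+1}-A_k=(l+1)S_{k+1}+\tilde A_l.
\end{equation*}
Dividing by $l+1$, we obtain
\begin{equation}
L_k-S_k\stackrel{d}{=}Y_{k-1},\qquad S_{k+1}-R_k\stackrel{d}{=}Y_{N-k-1},
\label{eq:reversal}
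\end{equation}
where the first variable is a function of $X_2,\dots,X_k$, and the second is a function of $X_{k+2},\dots,X_N$. For $1\leq k\leq n+1$, the three terms in
\begin{equation*}
R_{k+m-1}-L_k=(S_{k+m}-S_k)-(L_k-S_k)-(S_{k+m}-R_{k+m-1})
\end{equation*}
are therefore independent, with the laws of $S_m$, $Y_{k-1}$ and $Y_{n+1-k}$. It follows that
\begin{equation}
\sE H_n(S_m)=\sE\sum_{k=1}^{n+1}(R_{k+m-1}-L_k)^+.
\label{eq:slopes}
\end{equation}

Fix a path. For all but finitely many real $s$, the values $A_j-sj$, $0\leq j\leq N$, are distinct. For such $s$, let $\kappa(s)$ be the index of the smallest. The inequality $L_k<s$ says that the value at $k$ is smaller than all earlier values, and $s<R_k$ says that it is smaller than all later values. Thus $1\leq\kappa(s)\leq N-1$ if and only if $R_0<s<L_N$. Moreover,
\begin{equation*}
L_k<s<R_{k+m-1}\quad\Longrightarrow\quad k\leq\kappa(s)\leq k+m-1,
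\end{equation*}
and the converse holds when $m=1$. A given $s$ satisfies the condition on the right for at most $m$ values of $k$. Integrating over $s$, and noting that $R_0\leq A_N/N\leq L_N$, we get
\begin{equation*}
\sum_{k=1}^{n+1}(R_{k+m-1}-L_k)^+\leq m(L_N-R_0),
\end{equation*}
with equality if $m=1$. By \eqref{eq:reversal} and $\sE X=0$, we have $\sE(L_N-R_0)=2\sE Y_{N-1}$. In view of \eqref{eq:slopes}, this proves both statements.
\end{proof}

We shall need to start the walk from other points. For $z=(x,y)\in\RR^2$, put
\begin{equation*}
Z_k^z:=(x+ky+A_k,\ y+S_k),\qquad E_n^z:=\{x+ky+A_k\geq 0\ \mbox{for}\ 1\leq k\leq n\},
\end{equation*}
and $u_n(z):=\sP(E_n^z)$. The process $Z^z$ is a Markov chain, and
\begin{equation}
\sP(E_{m+n}^z|\FF_m)=u_n(Z_m^z)\quad\mbox{on}\ E_m^z.
\label{eq:markov}
\end{equation}
We order $\RR^2$ coordinatewise, so that $u_n$ is nondecreasing. For $a\geq 0$ we have $u_n(a,a)=F_n(a)$, and $E_n^z\subset\{Y_n\leq a\}$ whenever $z\leq(a,a)$. The size of $z$ on the time scale $m$ is measured by
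\begin{equation*}
|z|_m:=\max\Big\{\frac{|x|}{mb_m},\frac{|y|}{b_m}\Big\}.
\end{equation*}

\begin{corollary} \label{cor:bounds}
For all $m,n\geq 1$, $y\geq 0$ and $z\in\RR^2$,
\begin{align}
H_n(b_m/2)&\leq 16\,m\,b_n, \label{eq:H-bound}\\
F_n(y)&\leq C(1+y/b_m)^{1/2}\,r_n/r_m, \label{eq:F-bound}\\
u_n(my,y)&\leq 2F_n(y+8b_m), \label{eq:launch}\\
u_n(z)&\leq C(1+|z|_m)^{1/2}\,r_n/r_m. \label{eq:u-bound}
\end{align}
\end{corollary}

\begin{proof}
Let $m\leq n$. Since $H_n$ is convex, $H_n(S_m)=H_n(S_m^+)$ and $\sE S_m^+=b_m/2$, Jensen's inequality and Lemma \ref{lem:key}(ii) give
\begin{equation*}
H_n(b_m/2)\leq 2m\sE Y_{n+m}\leq 8m\,b_{2n}\leq 16m\,b_n.
\end{equation*}
If $m>n$, then $H_n(b_m/2)\leq(n+1)b_m/2\leq mb_n$ by \eqref{eq:growth}. This proves \eqref{eq:H-bound}.

Because $F_i\geq F_n$ for $i\leq n$, we have
\begin{equation}
H_n(x)\geq(n+1)(x-2y)F_n(y)^2,\qquad x\geq 2y\geq 0.
\label{eq:H-lower}
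\end{equation}
Taking $x=b_m/2$ and $y=b_m/8$ yields $F_n(b_m/8)\leq 8r_n/r_m$. For general $y$, let $K:=1+y/b_m$ and $m':=\lceil(8K/c_0)^2\rceil m$. Then $b_{m'}\geq 8Kb_m\geq 8y$, and $r_{m'}^2\geq c\,r_m^2/K$. Hence $F_n(y)\leq 8r_n/r_{m'}$, which gives \eqref{eq:F-bound}.

Next, start the chain at $(y+8b_m,y+8b_m)$. The event $\{M_m\leq 8b_m\}$ has probability at least $1/2$, by \eqref{eq:mean-Y}. On this event the second coordinate is at least $y$ during the first $m$ steps. So the first coordinate stays nonnegative, and the state at time $m$ is at least $(my,y)$. By \eqref{eq:markov}, $F_{n+m}(y+8b_m)\geq u_n(my,y)/2$, and \eqref{eq:launch} follows. Finally, \eqref{eq:launch} with $y=|z|_mb_m$ and \eqref{eq:F-bound} imply \eqref{eq:u-bound}.
\end{proof}

The case $m=1$ of \eqref{eq:F-bound} shows that $F_n(a)\leq C_ar_n$. In particular,
\begin{equation}
p_n\leq\bar p_n\leq Cr_n,
\label{eq:upper}
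\end{equation}
which is the bound of \cite{DDG}.

\begin{lemma} \label{lem:moment}
For $a\geq 0$ and $m\geq 1$, $\sE[M_m;Y_m\leq a]\leq C_a\,b_mr_m$.
\end{lemma}

\begin{proof}
We have
\begin{equation*}
M_m\leq|X_1|+\sum_k\max_{k\leq j\leq 2k}|S_j-S_k|,
\end{equation*}
where $k$ runs over those of the numbers $1,2,4,\dots$ that are less than $m$. The term with index $k$ has mean at most $4b_k$. It is independent of the event $\{Y_k\leq a\}$, which contains $\{Y_m\leq a\}$. Thus the expectation in the lemma is at most $b_1+C_a\sum_kb_kr_k$. By \eqref{eq:growth},
\begin{equation*}
b_kr_k=b_k^{3/2}k^{-1/2}\leq C(k/m)^{1/4}\,b_mr_m,\qquad 1\leq k\leq m.
\end{equation*}
Summing this geometric bound, and using its case $k=1$ for the term $b_1$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
(i) By \eqref{eq:upper}, only a lower bound for $p_n$ is needed. Since $\sE\mu(X)<\infty$, we can choose $K>0$ with $\sE[\mu(X);X>K]\leq 1/64$. By \eqref{eq:H-bound}, $H_n(x)\leq 16\mu(x)b_n$ for all $x$. So \eqref{eq:mean-Y} and Lemma \ref{lem:key}(i) give
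\begin{equation*}
b_n/2\leq\sE H_n(X)\leq H_n(K)+b_n/4,
\end{equation*}
and therefore
\begin{equation}
b_n/4\leq H_n(K)\leq K\sum_{i=0}^nF_i(K)F_{n-i}(K).
\label{eq:truncated}
\end{equation}

Choose $\delta>0$ with $\sP(X>\delta)>0$, and an integer $l\geq K/\delta$. If $X_1,\dots,X_l$ all exceed $\delta$, then $A_1,\dots,A_l$ are positive and $A_l\geq S_l>K$. Hence
\begin{equation*}
p_i\geq p_{i+l}\geq\sP(X>\delta)^lF_i(K),\qquad i\geq 0.
\end{equation*}
Insert this in \eqref{eq:truncated}, with $2n$ in place of $n$. Since $p_i$ is nonincreasing and $p_i\leq C(b_n/i)^{1/2}$ for $1\leq i\leq n$, we find
\begin{equation*}
c\,b_n\leq\sum_{i=0}^{2n}p_ip_{2n-i}\leq 2p_n\sum_{i=0}^np_i\leq Cp_n(nb_n)^{1/2}.
\end{equation*}
Thus $p_n\geq c\,r_n$.

(ii) Suppose that $\bar p_N\geq c\,r_N$ for infinitely many $N$. We show that \eqref{eq:criterion} holds. Take such an $N\geq 2$, put $n:=\lfloor N/2\rfloor$, and let $1\leq m\leq n$. Then $\bar p_{n+m}\geq\bar p_N\geq c\,r_n$. On the other hand, \eqref{eq:markov} gives
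\begin{equation*}
\bar p_{n+m}\leq\sE[u_n(mM_m,M_m);Y_m=0].
\end{equation*}
Let $K\geq 1$. On $\{M_m\leq Kb_m\}$ we use \eqref{eq:launch} and \eqref{eq:upper}. On the complement, \eqref{eq:u-bound} bounds the integrand by $CK^{-1/2}(M_m/b_m)r_n/r_m$, and we use Lemma \ref{lem:moment}. The result is
\begin{equation*}
c\,r_n\leq Cr_mF_n\big((K+8)b_m\big)+CK^{-1/2}r_n,
\end{equation*}
with constants that do not depend on $K$, $m$ or $N$. For a fixed large $K$, it follows that $F_n((K+8)b_m)\geq c\,r_n/r_m$. With $\theta:=3(K+8)$, inequality \eqref{eq:H-lower} now gives
\begin{equation*}
H_n(\theta b_m)\geq c\,n\,b_m\,r_n^2/r_m^2=c\,m\,b_n,\qquad 1\leq m\leq n.
\end{equation*}
As $H_n$ and $b_m$ are nondecreasing, this means that
\begin{equation*}
H_n(x)\geq c\,b_n\,\#\{1\leq m\leq n:\theta b_m<x\}.
\end{equation*}
But $\sE H_n(X)=2\sE Y_{n+1}\leq 16b_n$. Hence $\sum_{m\leq n}\sP(X>\theta b_m)\leq C$ for infinitely many $n$, and \eqref{eq:criterion} follows.
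\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symmetric}]
Finite variance implies \eqref{eq:criterion}, since $b_n\geq c\sqrt n$. Conversely, suppose \eqref{eq:criterion} holds and $\sE X^2=\infty$. By symmetry, $\sE\mu(|X|)<\infty$. Let $\psi(t):=\min\{t,t^2\}$. Considering the cases $\mu(|X|)\leq n$ and $\mu(|X|)>n$ separately, we get from \eqref{eq:growth} that
\begin{equation*}
n\psi(|X|/b_n)\leq C\mu(|X|).
\end{equation*}
By \eqref{eq:khintchine} with $m=1$, the law of large numbers and Fatou's lemma, $b_n^2/n\to\infty$. So the left side tends to $0$ pointwise, and $\eps_n:=n\sE\psi(|X|/b_n)\to 0$ by dominated convergence. However, truncating the steps at $\pm b_n$ gives
\begin{equation*}
b_n\leq\big(n\sE[X^2;|X|\leq b_n]\big)^{1/2}+n\sE[|X|;|X|>b_n]\leq b_n(\eps_n^{1/2}+\eps_n),
\end{equation*}
a contradiction.
\end{proof}

\section{Exact asymptotics} \label{sec:exact}

Throughout this section the hypotheses of Theorem \ref{thm:exact} are in force. We use the following classical facts \cite{IL,Skorokhod}. The sequence $b_n$ is regularly varying with index $1/\alpha$. The processes $(S_{\lfloor nt\rfloor}/b_n)_{0\leq t\leq 1}$ converge in the Skorokhod topology to a centered $\alpha$-stable L\'evy process $\Lambda$. For $1<\beta<\alpha$, the variables $S_n/b_n$ are bounded in $L^\beta$, and by Doob's inequality so are the variables $M_n/b_n$.

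We also use Harris's inequality \cite{Harris,EPW}: two events that are increasing in the same independent random variables are nonnegatively correlated. The variables $\Lambda_1$ and $\int_0^1\Lambda_t\,dt$ are stable with index greater than $1$, so they are unbounded above. Hence, for every $K>0$,
\begin{equation}
\liminf_{k\to\infty}\sP(A_k\geq Kkb_k,\ S_k\geq Kb_k)>0.
\label{eq:corner}
\end{equation}

The plan is to show that $F_n(y)/\bar p_n$ converges, after which Lemma \ref{lem:key}(i) becomes an asymptotic convolution equation for $\bar p_n$. The first step is to prove that a bounded change of the starting point is eventually forgotten. Part (i) of the next lemma is a version of the well-known fact that a monotone function of $h$ independent variables has average influence $O(h^{-1/2})$.

\begin{lemma} \label{lem:shift}
Let $a\geq 1$, and let $g,f:\RR^2\to[0,\infty)$ be nondecreasing Borel functions.

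(i) If $h\geq 1$, $\Gamma:=(A_h,S_h)$, $(0,0)\leq d\leq(ah,a)$ and $\sE g(\Gamma+d)^2<\infty$, then
\begin{equation*}
\sE g(\Gamma+d)-\sE g(\Gamma)\leq C_ah^{-1/2}\big(\sE g(\Gamma+d)^2\big)^{1/2}.
\end{equation*}

(ii) Let $l\geq 2$, $z\in[-a,a]^2$ and $v:=(al,a)$. If $f(w)\leq(1+|w|_l)^{1/2}/r_l$ for all $w$, then
\begin{equation*}
\sE\big[f(Z_l^z+v)-f(Z_l^z-v);\,Y_l\leq a\big]\leq C_al^{-1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
(i) Choose $\delta>0$ such that $\pi:=\min\{\sP(X\leq 0),\sP(X\geq\delta)\}$ is positive. Split $d$ into $\lceil 2a/\delta\rceil$ equal parts and consider translates of $g$. By monotonicity, it is then enough to treat the case $d\leq(\delta h/2,\delta)$.

Write $\Gamma=\sum_{i=1}^hX_ie_i$, where $e_i:=(h-i+1,1)$, and define the nondecreasing functions
\begin{equation*}
\phi_i(t):=\sE g\big(\Gamma+(t-X_i)e_i\big),\qquad \tilde\phi_i(t):=\sE g\big(\Gamma+(t-X_i)e_i+d\big).
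\end{equation*}
Put $\rho^2:=\sE g(\Gamma+d)^2$. The variables $\phi_i(X_i)=\sE[g(\Gamma)|X_i]$ are independent, so $\sum_i\Var\phi_i(X_i)\leq\Var g(\Gamma)\leq\rho^2$ by Bessel's inequality. The same holds for $\tilde\phi_i$. Hence for some $i\leq\lceil h/2\rceil$, both $\phi_i(X)$ and $\tilde\phi_i(X)$ have variance at most $4\rho^2/h$. Chebyshev's inequality then gives
\begin{equation*}
\sE\tilde\phi_i(X)\leq\tilde\phi_i(0)+\frac{2\rho}{\sqrt{\pi h}},\qquad
\phi_i(\delta)\leq\sE\phi_i(X)+\frac{2\rho}{\sqrt{\pi h}}.
\end{equation*}
For this $i$ we have $d\leq\delta e_i$, so $\tilde\phi_i(0)\leq\phi_i(\delta)$. Combining the three inequalities proves (i).

(ii) Let $j:=\lfloor l/2\rfloor$ and $h:=l-j$. The integrand is nonnegative, so we may enlarge the event to $\{Y_j\leq a\}$. Write $Z_l^z=w+\Gamma'$, where $\Gamma'$ is a copy of $(A_h,S_h)$ independent of $\FF_j$, and $w$ is $\FF_j$-measurable with $|w|_l\leq(2a+M_j)/b_l$. Note that $\sE|\Gamma'|_l\leq 4$ and $2v\leq(4ah,4a)$. Conditionally on $\FF_j$, apply part (i) to $g=f(w-v+\cdot\,)$ and $d=2v$. This bounds the expectation in question by
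\begin{equation*}
C_al^{-1/2}r_l^{-1}\sE\big[(1+M_j/b_j)^{1/2};\,Y_j\leq a\big].
\end{equation*}
By \eqref{eq:F-bound} and Lemma \ref{lem:moment}, the last expectation is at most $C_ar_j$, and $r_j\leq\sqrt3\,r_l$.
\end{proof}

\begin{lemma} \label{lem:ratio}
Let $z\geq z'\geq(0,0)$.

(i) For each $k$ and each $B\in\FF_k$, $\sP(B|E_n^z)$ converges as $n\to\infty$.

(ii) Let $E_n'$ denote either $E_n^{z'}$ or the corresponding event with strict inequalities. Then $\sP(E_n')/\sP(E_n^z)$ converges to a positive limit.
\end{lemma}

\begin{proof}
In this proof constants may depend on $z$. Write $Z_k$, $E_n$ and $q_n$ for $Z_k^z$, $E_n^z$ and $u_n(z)$. By Theorem \ref{thm:order}(i), \eqref{eq:F-bound} and Lemma \ref{lem:moment},
\begin{equation}
q_k\asymp r_k,\qquad \sE\big[|Z_k|_k;E_k\big]\leq Cr_k.
\label{eq:tight}
\end{equation}
For $k\leq n$, put $U_k^n(w):=u_{n-k}(w)/q_n$. By \eqref{eq:markov}, the restriction of $\sP(\,\cdot\,|E_n)$ to $\FF_k$ has density $U_k^n(Z_k)1_{E_k}$ with respect to $\sP$. The function $U_k^n$ is nondecreasing, and \eqref{eq:u-bound} shows that
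\begin{equation}
U_k^n(w)\leq C(1+|w|_m)^{1/2}/r_m\qquad\mbox{for all $m\geq 1$ and $k\leq n/2$}.
\label{eq:U-bound}
\end{equation}

(i) For two horizons $n$ and $n'$, let
\begin{equation*}
W_k:=U_k^n-U_k^{n'},\qquad D_k:=\sE\big[|W_k(Z_k)|;E_k\big].
\end{equation*}
Then $D_k$ is the total variation norm, on $\FF_k$, of the difference of the two conditional laws. So it is nondecreasing in $k$ and at most $2$. It suffices to show that $D_k\to 0$ as $n,n'\to\infty$, for every $k$.

Suppose not. By a diagonal argument there are $k_0\geq 1$, $\eps>0$ and a sequence of pairs $(n,n')$, both entries tending to infinity, along which $D_{k_0}\geq\eps$ and $D_k$ converges to a limit $\Delta_k$ for every $k$. The sequence $\Delta_k$ is nondecreasing and bounded. We show that nevertheless it increases by a fixed amount infinitely often.

Fix $k\geq k_0$ and $l\geq 2$, and consider pairs in our sequence with $n,n'\geq 2(k+l)$. Writing $W^+$ and $W^-$ for positive and negative parts, define
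\begin{equation*}
G^\pm(w):=\sE\big[W_{k+l}^\pm(Z_l^w);E_l^w\big].
\end{equation*}
By \eqref{eq:markov}, $G^+-G^-=W_k$, $G^+\leq U_k^n$ and $G^-\leq U_k^{n'}$. Since both conditional laws have total mass one,
\begin{equation}
\sE[G^\pm(Z_k);E_k]=D_{k+l}/2\geq\eps/2.
\label{eq:mass}
\end{equation}
Consequently,
\begin{equation}
D_{k+l}-D_k=2\sE\big[\min\{G^+,G^-\}(Z_k);E_k\big].
\label{eq:increment}
\end{equation}

We now find a set on which $G^+$ and $G^-$ are both large. By \eqref{eq:tight} and \eqref{eq:U-bound}, for $K\geq 1$ the event $\{|Z_k|_k>K\}$ contributes at most $CK^{-1/2}$ to the expectation in \eqref{eq:mass}. Fix $K$ so that this is at most $\eps/4$. As $q_k\leq Cr_k$, there must be points $w^+$ and $w^-$ with
\begin{equation*}
|w^\pm|_k\leq K,\qquad G^\pm(w^\pm)\geq c_1/r_k.
\end{equation*}
Here $K$ and $c_1>0$ do not depend on $k$, $l$, $n$ or $n'$. Next, for $K'>K$ put
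\begin{equation*}
Q:=\{w: w\geq(Kkb_k,Kb_k),\ |w|_k\leq K'\}.
\end{equation*}
Harris's inequality and \eqref{eq:corner} show that $E_k\cap\{Z_k\geq(Kkb_k,Kb_k)\}$ has probability at least $c\,r_k$ for all large $k$. By \eqref{eq:tight}, the event $E_k\cap\{|Z_k|_k>K'\}$ has probability at most $Cr_k/K'$. So we can fix $K'$ and $c_2>0$ such that
\begin{equation*}
\sP(E_k\cap\{Z_k\in Q\})\geq c_2r_k\qquad\mbox{for all large $k$}.
\end{equation*}

Let $w\in Q$, and put $a:=\max\{4K'kb_k,1\}$. Then $w\geq w^\pm$, and hence
\begin{equation*}
E_l^{w^\pm}\subset E_l^w\cap\{Y_l\leq a\},\qquad Z_l^{w^\pm}\leq Z_l^w\leq Z_l^{w^\pm}+(al,a).
\end{equation*}
Let $f:=U_{k+l}^n+U_{k+l}^{n'}$. Both summands are nondecreasing, so
\begin{equation*}
W_{k+l}^\pm(Z_l^w)\geq W_{k+l}^\pm(Z_l^{w^\pm})-\big[f(Z_l^w)-f(Z_l^{w^\pm})\big].
\end{equation*}
Take expectations over $E_l^{w^\pm}$. By \eqref{eq:U-bound} with $m=l$, Lemma \ref{lem:shift}(ii) applies to a constant multiple of $f$, and we obtain
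\begin{equation*}
G^\pm(w)\geq G^\pm(w^\pm)-C_al^{-1/2}.
\end{equation*}
The constant $C_a$ depends on $k$, but not on $l$, $n$ or $n'$. Thus we can choose $l=l(k)$ so that $G^+$ and $G^-$ are both at least $c_1/(2r_k)$ on $Q$. Now \eqref{eq:increment} gives $D_{k+l}-D_k\geq c_1c_2$. In the limit, $\Delta_{k+l(k)}\geq\Delta_k+c_1c_2$ for all large $k$, which is impossible.

(ii) Observe that $E_n'\subset E_n$. Let $z=(x,y)$, $a:=x+y+1$, $l\geq 2$, $n\geq 2l$ and $v:=(al,a)$. On $E_l'$, whether the inequalities are strict or not,
\begin{equation*}
\sP(E_n'|\FF_l)\geq u_{n-l}\big(Z_l^{z'}-(1,0)\big)\geq u_{n-l}(Z_l-v).
\end{equation*}
Therefore, by \eqref{eq:U-bound} and Lemma \ref{lem:shift}(ii),
\begin{equation*}
0\leq\sP(E_l'|E_n)-\sP(E_n'|E_n)\leq\sE\big[U_l^n(Z_l)-U_l^n(Z_l-v);E_l\big]\leq Cl^{-1/2}.
\end{equation*}
By part (i), $\sP(E_l'|E_n)$ converges as $n\to\infty$ for each $l$. Since $l$ is arbitrary, $\sP(E_n'|E_n)$ converges too. The limit is positive because $\sP(E_n')\geq p_n\geq c\,q_n$.
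\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Lemma \ref{lem:ratio}(ii) with $z'=(0,0)$ and with $z'=z$. It shows that each probability in the theorem, divided by $\bar p_n$, has a finite positive limit. So it is enough to prove that $\bar p_n/r_n$ has such a limit. The same lemma shows that
\begin{equation*}
V(y):=\lim_{n\to\infty}F_n(y)/\bar p_n
\end{equation*}
exists for every $y\geq 0$, and clearly $V\geq 1$.

a) {\em A convolution equation.} For $x,y,y'\geq 0$, the number $(x-y-y')^+$ is the length of the set $\{t\in[0,x]: y\leq t,\ y'\leq x-t\}$. Lemma \ref{lem:key}(i) can therefore be written as
\begin{equation}
2\sE Y_{n+1}=\sum_{i=0}^nJ_{i,n-i}\,\bar p_i\bar p_{n-i},\qquad
J_{i,j}:=\sE\int_0^{X^+}\frac{F_i(t)}{\bar p_i}\,\frac{F_j(X-t)}{\bar p_j}\,dt.
\label{eq:convolution}
\end{equation}
Let $X>0$ and $m=\mu(X)$, so that $X\leq b_m/2$. By \eqref{eq:F-bound} and Theorem \ref{thm:order}(i), the integrand is at most $C/r_m^2=Cm/b_m$. The integral of this bound over $[0,X]$ is at most $C\mu(X)$, which is integrable. Hence the numbers $J_{i,j}$ are bounded, and by dominated convergence
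\begin{equation*}
\lim_{i,j\to\infty}J_{i,j}=J:=\sE\int_0^{X^+}V(t)V(X-t)\,dt\in(0,\infty).
\end{equation*}
The left side of \eqref{eq:convolution} tends to infinity. For fixed $l$, the terms with $i\leq l$ or $n-i\leq l$ have a bounded sum. We conclude that
\begin{equation}
\sum_{i=0}^n\bar p_i\bar p_{n-i}\sim\frac{2}{J}\sE Y_{n+1}.
\label{eq:asymptotic-convolution}
\end{equation}

b) {\em Solving the equation.} For a path $\omega$ in Skorokhod space with $\omega(0)=0$, let
\begin{equation*}
\Phi(\omega):=\sup_{0<t\leq 1}\Big(-\frac1t\int_0^t\omega(s)\,ds\Big).
\end{equation*}
This functional is continuous: Skorokhod convergence implies uniform convergence of the integrals, and right-continuity of the limit at $0$ takes care of small $t$. The running average of a step function is monotone between jumps. So $Y_n/b_n=\Phi(\omega_n)$, where $\omega_n(t):=S_{\lfloor(n+1)t\rfloor}/b_n$. The variables $Y_n/b_n\leq M_n/b_n$ are uniformly integrable, and hence
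\begin{equation*}
\sE Y_n\sim\eta\,b_n,\qquad \eta:=\sE\Phi(\Lambda).
\end{equation*}
By \eqref{eq:mean-Y}, $1/4\leq\eta\leq 4$.

Recall Karamata's theorem for power series \cite[Section XIII.5, Theorem 5]{Feller}. If $a_n\geq 0$ is monotone, $\gamma>0$ and $\ell$ is slowly varying, then $a_n\sim n^{\gamma-1}\ell(n)/\Gamma(\gamma)$ if and only if
\begin{equation*}
\sum_na_ns^n\sim(1-s)^{-\gamma}\ell\Big(\frac{1}{1-s}\Big)\qquad(s\uparrow 1),
\end{equation*}
where $\Gamma$ now denotes the gamma function. Write $b_n=n^{1/\alpha}\ell(n)$. By \eqref{eq:asymptotic-convolution} and this theorem, applied to $b_n$,
\begin{equation*}
\Big(\sum_n\bar p_ns^n\Big)^2\sim\frac{2\eta\,\Gamma(1+1/\alpha)}{J}\,(1-s)^{-1-1/\alpha}\,\ell\Big(\frac{1}{1-s}\Big).
\end{equation*}
Take square roots and apply the theorem again, this time to the monotone sequence $\bar p_n$ with $\gamma=(\alpha+1)/(2\alpha)$. This gives
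\begin{equation*}
\bar p_n\sim\frac{1}{\Gamma\big((\alpha+1)/(2\alpha)\big)}\Big(\frac{2\eta\,\Gamma(1+1/\alpha)}{J}\Big)^{1/2}r_n,
\end{equation*}
as required.
\end{proof}

\end{document}
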